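\documentclass{elsart}
\usepackage{amsmath,amssymb,bm}
\usepackage{natbib}

\newcommand{\ue}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{{\bm p}}
\newcommand{\q}{{\bm q}}
\newcommand{\x}{{\bm x}}
\newcommand{\y}{{\bm y}}
\newcommand{\z}{{\bm z}}
\newcommand{\kk}{{\bm k}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\begin{frontmatter}
\title{The width of the analyticity strip of 2D Euler flow at short times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For the 2D Euler flow starting from $\psi_0=\cos x_1+\cos 2x_2$, Matsumoto,
Bec and Frisch found numerically that the width $\delta(t)$ of the analyticity
strip grows like $\ln(1/t)$ as $t\to0$. We prove the sharper law
$\delta(t)=\frac12\ln(1/t)+\frac12\ln\ln(1/t)+o(1)$. The lower bound holds at
all short times. The upper bound holds outside a set whose measure in $(0,r)$
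is smaller than any power of $r$. A law of the same form, with an explicit
constant term, is proved for every unsteady real two-mode flow. We also obtain
the asymptotic shape of the boundary of the domain of analyticity near its
point closest to the real domain.
\end{abstract}
\begin{keyword}
Euler equation; short-time asymptotics; complex singularities; radius of
analyticity.
\end{keyword}
\end{frontmatter}

\section{Introduction}
\label{s:intro}

At a meeting held in Kyoto in 1983, \citet{frisch84} showed that a Burgers flow
starting from a trigonometric polynomial has complex singularities at a
distance of order $\ln(1/t)$ from the real domain, and conjectured the same for
incompressible Euler flow. Twenty years later \citet{fmb03} supported the
conjecture in two dimensions by a formal similarity argument.
\citet[][henceforth MBF]{mbf05} then observed the logarithmic law over eight
decades in a 90-digit computation. They also traced the singular manifold
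numerically, and remarked that even the existence of a singularity was
unproved. \citet{pmfb06} and \citet{pauls10} extended the numerical study to
general two-mode flows and gave closed formulas for the Fourier coefficients
next to the edges of the spectrum.

The rigorous theory, from \citet{bbz76} to \citet{lo97} and \citet{kv09}, bounds
the width of the analyticity strip from below. To find its asymptotic
behavior one also needs a matching upper bound, that is, a proof that
singularities occur where the estimates break down. We know of no published
result of this kind for these flows. Here we prove one, and find that the
logarithmic law has an unbounded correction.

The setting is as follows. The stream function solves
\begin{equation}
\partial_t\nabla^2\psi=J(\psi,\nabla^2\psi),\qquad
\psi_0(\x)=A\cos\p\cdot\x+B\cos\q\cdot\x,
\label{euler}
\end{equation}
with $J(f,g)=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$ and
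$\p,\q\in\Z^2$. The flow is steady if the two wavevectors are parallel or have
equal lengths. In all other cases we may assume, after a translation and a
relabeling, that
\[
A,B>0,\qquad \p\wedge\q\ne0,\qquad |\p|<|\q|,\qquad
\mu\equiv\p\cdot\q/|\q|^2\in[0,1).
\]
The width $\delta(t)$ is the supremum of the numbers $\delta$ such that
$\psi(\cdot,t)$ extends holomorphically to $\z=\x+i\y$, $|\y|<\delta$. It is
also defined for small complex $t$, through the Taylor series in time. Put
\begin{equation}
\Lambda(t)=\frac1{|\q|}\left[\ln\frac1t+\ln\ln\frac1t
+\ln\frac{2(1-\mu)}{B\,|\p\wedge\q|}\right].
\label{law}
\end{equation}

\begin{thm}
For every such flow the following hold.
\begin{itemize}
\item[(i)] $\delta(t)\ge\Lambda(t)-o(1)$ as $t\to0^+$.
\item[(ii)] The infimum of $\delta(t)$ over the complex disk $|t|<r$ is
$\Lambda(r)+o(1)$ as $r\to0$.
\item[(iii)] There is a set $E$, with ${\rm meas}\,(E\cap(0,r))=O(r^N)$ for
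every $N$, such that $\delta(t)=\Lambda(t)+o(1)$ as $t\to0^+$, $t\notin E$.
\end{itemize}
\end{thm}

For the MBF flow $\psi_0=\cos x_1+\cos2x_2$ the constant in (\ref{law})
vanishes, and the law reads
\begin{equation}
\delta(t)=\tfrac12\ln(1/t)+\tfrac12\ln\ln(1/t)+o(1).
\label{lawsoc}
\end{equation}
It has a simple heuristic interpretation. At large $y_2$ the mode $\cos2x_2$ is
a shear which displaces particles by up to $t\ue^{2y_2}$ in the $y_1$
direction. This amplifies the mode $\cos x_1$ by a factor $\exp(t\ue^{2y_2})$.
Its self-interaction matters once $t\exp(t\ue^{2y_2})\approx1$, which gives
(\ref{lawsoc}). The difficulty is to show that the solution really becomes
singular at this point, rather than just very large.

The paper is organized as follows. In Section~\ref{s:lower} we prove the lower
bound. In Section~\ref{s:edge} we expand the solution around the shear and show
that infinitely many terms grow at the largest possible rate. In
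Section~\ref{s:trans} we show that the vorticity satisfies no algebraic
differential equation in the space variables. In Section~\ref{s:bound} we prove
that a holomorphic solution which does not nearly satisfy one particular such
equation cannot be very large. These three facts give the upper bound in
Section~\ref{s:singular}. Section~\ref{s:conclusion} lists what remains open.

\section{The lower bound}
\label{s:lower}

We use the variables
\[
\xi=i\p\cdot\z,\quad \eta=i\q\cdot\z,\quad X=\ue^\xi,\quad Y=\ue^\eta,\quad
s=(s_1,s_2)=({\rm Re}\,\xi,{\rm Re}\,\eta).
\]
From now on $\psi$ is measured in units of $B/2$ and time in units of
$2/(B\,\p\wedge\q)$.\footnote{The sign of $\p\wedge\q$ is immaterial. Reversing
time amounts to changing the sign of $\psi_0$, which is a translation.} With
$\lambda=A/B$ and $\{f,g\}=f_\eta g_\xi-f_\xi g_\eta$, the problem becomes
\begin{equation}
\partial_t\omega=\{\psi,\omega\},\quad \omega=Q(\partial_\xi,\partial_\eta)\psi,
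\quad \psi_0=\lambda(X+X^{-1})+Y+Y^{-1},
\label{norm}
\end{equation}
where $Q(m,j)=|m\p+j\q|^2/|\q|^2$ factorizes as
\begin{equation}
Q(m,j)=(j-\sigma m)(j-\bar\sigma m),\qquad \sigma=-\mu+i\beta,\quad
\beta=|\p\wedge\q|/|\q|^2 .
\label{Q}
\end{equation}
For exponents $k=(m,j)$ and $l=(m',j')$ we write $[k,l]=jm'-mj'$. This is the
factor produced by the bracket of the two corresponding monomials. We set
\[
L=\ln(1/r),\qquad R(r)=|\q|^{-1}\ln\big((1-\mu)L/r\big).
\]
In the new units, $\Lambda$ is $R+o(1)$. The letter $C$ denotes constants
independent of $r$.

By induction on the order in $t$, the Taylor series has the form
\begin{equation}
\psi=\sum_{N\ge1}\ \sum_{|m|+|j|\le N}\psi_{Nmj}\,t^{N-1}X^mY^j
\label{series}
\end{equation}
with real coefficients. Let $\D_r$ be the interior of the set of $s$ for which
(\ref{series}) converges absolutely for all $|t|<r$. It is convex.

\begin{prop}
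\label{p:lower}
For each $0<\varepsilon<1$ and all small $r$, the domain $\D_r$ contains the
region $|s_1|+r\ue^{|s_2|}<(1-\varepsilon)L$.
\end{prop}

We use time-dependent Fourier weights, as in \citet{lo97}, but treat the shear
separately. Write $\omega=Y+Y^{-1}+\sum\zeta_{mj}X^mY^j$. Through the terms
linear in $\zeta$, the coefficient $\zeta_{mj}$ contributes
$\pm m(1-1/Q(m,j))\zeta_{mj}$ to $\partial_t\zeta_{m,j\pm1}$. Choose $G\ge1$ and
an integer $J\ge1$ such that $|1-1/Q|\le G$ for all nonzero modes, and
$|1-1/Q|\le1$ when $|j|\ge J$. For $\tau_1\ge0$ and $\tau_2\ge1$ define
\[
W_{mj}=G^{\max(0,J-|j|)}\,\ue^{|m|\tau_1}\cosh j\tau_2,\qquad
\mathcal N=\sum W_{mj}|\zeta_{mj}|.
\]
The power of $G$ absorbs the factor $|1-1/Q|$ in every step that increases
$|j|$. A step that decreases $|j|$ costs at most $G^2$. Hence
\[
|1-1/Q(m,j)|\,(W_{m,j+1}+W_{m,j-1})\le(\ue^{\tau_2}+1+G^2)\,W_{mj}.
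\]
For the quadratic terms we use $W_{k+l}\le2G^JW_kW_l$ and
$|[k,l]|/Q(k)\le C|l|$. Let $\tau_1$ and $\tau_2$ decrease along a ray in the
$t$-plane, and denote by a prime the derivative with respect to $|t|$. Since
$\partial W_{mj}/\partial\tau_2\ge|j|W_{mj}/2$, we obtain
\[
\mathcal N'\le\sum\Big[|m|\big(\tau_1'+\ue^{\tau_2}+C+C\mathcal N\big)
+|j|\big(\tfrac12\tau_2'+C\mathcal N\big)\Big]W_{mj}|\zeta_{mj}|.
\]
Given $s$ in the stated region, start from $\tau_1(0)=(1-\varepsilon/2)L$ and
$\tau_2(0)=\max(|s_2|,1)+\varepsilon/8$. Then
$\mathcal N(0)=O(r^{-1+\varepsilon/2})$. Take
\[
\tau_1'=-\ue^{\tau_2(0)}-C-2C\mathcal N(0),\qquad \tau_2'=-4C\mathcal N(0).
\]
With this choice $\mathcal N$ does not increase. Since $r\mathcal N(0)\to0$, at
$|t|=r$ we still have $\tau_1>|s_1|$ and $\tau_2>\max(|s_2|,1)$. The estimate
applies to all Galerkin truncations. These are therefore holomorphic and
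uniformly bounded in $|t|<r$, and their Taylor coefficients stabilize to those
of (\ref{series}). This proves the proposition. By uniqueness, the sum of the
series is the classical solution for real $t$.

Now let $|\y|\le R(r)-\varepsilon$, and let $y_\perp$ be the component of $\y$
perpendicular to $\q$. If $|y_\perp|\le L^{3/4}$, then $|s_1|\le\mu L+o(L)$ and
$r\ue^{|s_2|}\le\ue^{-\varepsilon|\q|}(1-\mu)L$. Otherwise
$|s_2|\le|\q|R-\sqrt L/C$, so that $r\ue^{|s_2|}=o(1)$, while
$|s_1|\le(|\p|/|\q|+o(1))L$. In both cases Proposition~\ref{p:lower} applies,
with a smaller $\varepsilon$. Thus
\begin{equation}
\inf_{|t|<r}\delta(t)\ge R(r)-o(1),
\label{lower}
\end{equation}
which gives part (i) of the theorem.

\section{Solving the equation near an edge of the spectrum}
\label{s:edge}

Put $w=tY$ and $\theta=w\,d/dw$, and regroup (\ref{series}) according to
$n=N-j$:
\begin{equation}
t\psi=w+\sum_{n\ge1}\sum_{|m|\le n}t^nX^mf_{nm}(w).
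\label{edge}
\end{equation}
The terms with $n=0$ reduce to $w$ because $Y$ alone is a steady solution. The
Laurent series $f_{nm}$ contains only powers $w^j$ with $j\ge-n/2$. With
$g_{nm}=Q(m,\theta)f_{nm}$, equation (\ref{norm}) becomes
\begin{equation}
\begin{split}
&(\theta+n-1)g_{nm}-mw\,(g_{nm}-f_{nm})\\
&\qquad=\sum\big(m''\,g_{n''m''}\,\theta f_{n'm'}
-m'f_{n'm'}\,\theta g_{n''m''}\big).
\end{split}
\label{hier}
\end{equation}
The sum is over $n'+n''=n$ and $m'+m''=m$, with $n',n''\ge1$. This is a
third-order linear equation for $f_{nm}$. Its only finite singular point is
$w=0$, which is regular, with exponents $1-n$, $m\sigma$ and $m\bar\sigma$. By
induction, all the $f_{nm}$ are holomorphic for $w\ne0$.

The functions $f_m\equiv f_{mm}$ and $g_m\equiv g_{mm}$ are entire and obey a
closed subsystem. They are the rows of the similarity solution studied in MBF.
The first row is explicit \citep{pmfb06,pauls10}:
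\begin{equation}
f_1=\lambda|\sigma|^2\sum_{j\ge0}\frac{\pi_j}{Q(1,j)}\frac{w^j}{j!},\qquad
\pi_j=\prod_{i=0}^{j-1}\left(1-\frac1{Q(1,i)}\right).
\label{row1}
\end{equation}
No factor vanishes, because $|\p|\ne|\q|$ and $\mu\ge0$. Hence $\pi_j$ has a
limit $\pi_\infty\ne0$.

It follows that
\begin{equation}
\theta f_1/f_1\ \mbox{ is transcendental over }\C(w).
\label{notalg}
\end{equation}
Indeed, this function is meromorphic, so it would otherwise be rational. The
entire function $f_1$, which is of exponential type, would then be a polynomial
times $\ue^{cw}$. For large $j$, its $j$th derivative at the origin would be
$c^j$ times a polynomial in $j$. But by (\ref{row1}) this derivative is
asymptotic to a nonzero multiple of $j^{-2}$.

\begin{prop}
\label{p:rows}
For infinitely many $m$, $\ \ln|f_m(w)|=mw+O(\ln w)$ as $w\to+\infty$.
\end{prop}

Write $f_m=\ue^{mw}a_m$ and $g_m=\ue^{mw}b_m$, so that
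$b_m=Q(m,\theta+mw)a_m$. Then (\ref{hier}) gives
\begin{equation}
(\theta+m-1)b_m+mw\,a_m=\sum_{m'+m''=m}
\big(m''\,b_{m''}\theta a_{m'}-m'a_{m'}\theta b_{m''}\big).
\label{ab}
\end{equation}
We claim that $a_m$ has an asymptotic expansion
$\hat a_m\in w^{-1-m}\C[[1/w]]$ in a sector around the positive axis. We use the
asymptotic existence theorem for linear equations with rational coefficients
\citep{wasow,vdps}. It states that, if the right-hand side has an expansion in
powers of $1/w$ in a sector around a ray, then every formal power-series
solution is the expansion of a true solution in a narrower sector. The same
holds for a formal fundamental system of the homogeneous equation.

On Laurent series in $1/w$, the operator $Q(m,\theta+mw)$ is invertible and its
leading term is $m^2w^2$. The left-hand side of (\ref{ab}) therefore maps
$b_m=w^{-i}$ to $(m-1-i)w^{-i}+O(w^{-i-1})$. By induction, the right-hand side
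has an expansion in $w^{-m}\C[[1/w]]$. So there is a formal particular solution
with $b_m=O(w^{-m})$, and a formal homogeneous solution with
$b_m=w^{1-m}+\cdots$. The two other homogeneous solutions for $f_m$ are governed
by $Q(m,\theta)f_m\simeq f_m$ and grow at most algebraically. Their contribution
to $a_m$ is exponentially small. This proves the claim.

By (\ref{row1}), $g_1\sim\lambda|\sigma|^2\pi_\infty\ue^w$, so $\hat a_1\ne0$.
Suppose there were a largest $d$ with $\hat a_d\ne0$. Equation (\ref{ab}) for
$m=2d$ would give $\hat b_d\,\theta\hat a_d=\hat a_d\,\theta\hat b_d$, and
$\hat b_d/\hat a_d$ would be constant. This is impossible, because its leading
term is $d^2w^2$. The proposition follows.

\section{Absence of algebraic relations for the vorticity}
\label{s:trans}

\begin{prop}
\label{p:trans}
Let $P$ be a nonzero polynomial with constant coefficients in $\omega$ and its
space derivatives. Then $P[\omega]$ is not identically zero on the solution
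(\ref{series}).
\end{prop}

The proof has four steps. We first find a solution of the linearized equation
which is tangent to every algebraic relation. Its monodromy then produces
infinitely many more.\footnote{The use of the monodromy of a variational
equation to exclude algebraic relations goes back to \citet{ziglin}; see also
\citet{mr01}.} From these we deduce that the relations are preserved by a
certain Hamiltonian vector field. Finally, Poisson brackets generate too many
such fields, in the manner of the controllability argument of \citet{as06}.

It is convenient to allow more general coefficients. Let $\mathcal E$ be the
ring of finite sums $\sum c(t)X^mY^j$ with $c\in\C[[t]]$ and $(m,j)\in\C^2$. Let
$I$ be the ideal of polynomials in indeterminates $\omega_\gamma$, with
coefficients in $\mathcal E$, which vanish on substituting
$\omega_\gamma=\partial_\xi^{\gamma_1}\partial_\eta^{\gamma_2}\omega$. We show
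that $I=0$. Separating the exponents modulo $\Z^2$, we see that $I$ is generated
by the subset $I_0$ of its elements with integer exponents. The linearization of
$P$ at the solution is
\[
P'[\varpi]=\sum_\gamma\frac{\partial P}{\partial\omega_\gamma}[\omega]\;
\partial^\gamma\varpi .
\]
The linearized Euler equation is
\begin{equation}
\partial_tQ\varphi=\{\psi,Q\varphi\}+\{\varphi,\omega\}.
\label{lin}
\end{equation}
Let $V=Y^\sigma\C[X^{\pm1},Y^{\pm1},\eta]$. Let $\mathcal T$ be the space of
formal solutions $\varphi=\sum_{n\ge n_0}t^{\sigma+n}\varphi_n$ of (\ref{lin}),
with $\varphi_n\in V[\ln t]$, such that $P'[Q\varphi]=0$ for all $P\in I_0$. The
\emph{order} of a nonzero series is the exponent of its first nonzero term.

\medskip\noindent\emph{Step 1: $\mathcal T\ne0$, possibly after replacing $\beta$
by $-\beta$.} Let $\mathcal F_N$ be the field generated over $\C(w)$ by the
$f_{nm}$ with $n\le N$ and their first two derivatives. By (\ref{hier}) it is
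stable under $\theta$. Choose nested transcendence bases $e_1,e_2,\dots$ of these
fields over $\C(w)$. By (\ref{notalg}) we can take $e_1=\theta f_1/f_1$.

The partial derivatives $c_{il}=\partial(\theta e_i)/\partial e_l$ are
meromorphic functions, and they form a block triangular matrix with finite
blocks. Choose $w_0\ne0$ outside their countably many poles. Solve
$\theta u_i=\sum_lc_{il}u_l$ near $w_0$ with $u_1(w_0)=1$. Then
$D=\sum u_l\,\partial/\partial e_l$ is a $\C(w)$-linear derivation from
$\bigcup\mathcal F_N$ to the meromorphic germs at $w_0$. It commutes with
$\theta$, because the commutator is a derivation which vanishes on $\C(w)$ and
on the $e_i$.

Let $P\in I_0$. After substituting (\ref{edge}), each coefficient of $t^nX^m$ in
$P[\omega]=0$ is a polynomial identity over $\C(w)$ among the $f_{nm}$ and their
derivatives. So is each equation (\ref{hier}). Applying $D$ to these identities,
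we find that $\varphi=t^{-1}\sum t^nX^mDf_{nm}$ solves (\ref{lin}) and satisfies
$P'[Q\varphi]=0$.

The $Df_{nm}$ solve the linearization of (\ref{hier}), so they can be continued
to a neighborhood of $w=0$. There they are finite sums of terms
$w^\alpha(\ln w)^l$ times Laurent series. The function $Df_1$ solves the same
homogeneous equation as $f_1$, with exponents $0$, $\sigma$ and $\bar\sigma$. It
is not a multiple of $f_1$, since $\theta(Df_1/f_1)=u_1\ne0$. It therefore
contains $w^\sigma$ or $w^{\bar\sigma}$, and we choose the sign of $\beta$ so
that it contains $w^\sigma$.

Now keep only the terms with $\alpha\in\sigma+\Z$. This preserves all the linear
identities above, because their coefficients are single-valued. The only
exponents of (\ref{hier}) in $\sigma+\Z$ are $\sigma$, for $m=1$, and possibly
$-\bar\sigma=\sigma+2\mu$, for $m=-1$. By induction on $n$, the retained part of
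$Df_{nm}$ contains only powers $w^{\sigma+j}$ with $j\ge-n/2$. When we substitute
$w=tY$ and $\ln w=\ln t+\eta$, each power of $t$ therefore receives finitely many
contributions. The result is a nonzero element of $\mathcal T$.

\medskip\noindent\emph{Step 2: $\mathcal T$ has elements of infinitely many
orders.} The operator $Q$ maps $V$ onto itself. Its kernel is spanned by
$h_1=XY^\sigma$ and, when $2\mu$ is an integer, $h_2=X^{-1}Y^{-\bar\sigma}$. We
call the exponents of these monomials resonant, and write $h$ for the vector of
the $h_l$, which has $\nu=1$ or $2$ components. We have
$Q(\eta h_l)=2i\beta h_l$. Let $S=\partial_t^{-1}$. As $\sigma\notin\Z$, this
operator is well defined on our series and raises the order by exactly one.

Let $\partial_*$ be the derivative with respect to the explicit $\eta$ in $V$,
with $X$, $Y$ and $t$ held fixed. It is the logarithm of the unipotent part of
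the monodromy $\eta\to\eta+2\pi i$. Since the coefficients of (\ref{lin}) and of
$P'$ are periodic, $\partial_*$ maps $\mathcal T$ to itself.

By (\ref{lin}), the leading term of any solution is annihilated by $Q$, so it has
the form $f\cdot h$. A mode $k$ of $\varphi$ and a mode $l$ of $\psi_0$, of
amplitude $c_l$, produce the mode $k+l$ in $\partial_tQ\varphi$ with the factor
$c_l[k,l](Q(l)-Q(k))$. The differences between resonant exponents are $0$ and
$\pm(2,-2\mu)$. They do not occur among the exponents $(\pm1,0)$, $(0,\pm1)$ and
$(\pm1,\pm1)$ of the first two Taylor coefficients of $\psi$. Resonant terms
therefore first appear in $Q\varphi$ two orders later, through two successive
interactions with $\psi_0$. They have the form $(\mathsf NS^2f)\cdot h$, with a
constant $\nu\times\nu$ matrix $\mathsf N$. If $\mathsf N$ is invertible, the
leading term of $\partial_*\varphi$ is $(\mathsf NS^2f)\cdot h/(2i\beta)$. The
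solutions $\partial_*^i\varphi$ then have distinct orders, as required.

It remains to compute $\mathsf N$. The path $\kappa\to\kappa+l\to\kappa$, starting
from a resonant exponent $\kappa$, contributes
\[
T(l)=c_l^2\,[\kappa,l]^2\,Q(l)\left(1-\frac{Q(l)}{Q(\kappa+l)}\right),
\]
and the path $\kappa\to\kappa+l\to\kappa+2l$ contributes $-T(l)$. For
$\kappa=(1,\sigma)$ we have
\begin{gather*}
T(0,\pm1)=\frac{\pm2i\beta}{1\pm2i\beta},\qquad
T(1,0)=-\frac{2i\beta\lambda^2|\sigma|^2\sigma^2}{2\bar\sigma-\sigma},\\
T(-1,0)=2i\beta\lambda^2|\sigma|^2\sigma .
\end{gather*}
Their sum is
\begin{equation}
\mathsf N_{11}=8\beta^2\left(\frac1{1+4\beta^2}
+\frac{\lambda^2|\sigma|^2\sigma}{2\bar\sigma-\sigma}\right),
\label{N11}
\end{equation}
and $\mathsf N_{22}=\overline{\mathsf N_{11}}$ when $h_2$ is present. If $\mu\ne0$,
the two resonant exponents cannot be joined in two steps, and (\ref{N11}) is not
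real. So $\mathsf N$ is invertible. If $\mu=0$, then
$\mathsf N_{12}=\mathsf N_{21}=2\lambda^2\beta^4$, and the eigenvalues are
\[
\frac{8\beta^2}{1+4\beta^2}-\Big(\frac83\pm2\Big)\lambda^2\beta^4 .
\]
For the MBF flow, $\lambda=1$ and $\beta^2=1/4$, and they equal $17/24$ and
$23/24$.

In general, one of these eigenvalues vanishes only if
$\lambda^2\beta^2(1+4\beta^2)$ is $12$ or $12/7$. In that case we exchange the
roles of $\p$ and $\q$ throughout the present proof. This is allowed, because
neither Section~\ref{s:edge} nor the present section uses $|\p|<|\q|$, but only
$|\p|\ne|\q|$ and $\mu\ge0$. The exchange replaces $\lambda$ and $|\beta|$ by their
inverses. If both choices failed, $(1+4\beta^2)(1+4\beta^{-2})$ would be $144$,
$144/7$ or $144/49$. This product is at least $25$, so it would be $144$. But then
$\beta^2=(127\pm\sqrt{16065})/8$, which is irrational, whereas
$\beta^2=|\p|^2/|\q|^2$ is rational.

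\medskip\noindent\emph{Step 3: there is $c\in\C[[t]]^\nu$ with $c(0)\ne0$ such
that}
\begin{equation}
P'[\{c\cdot h,\omega\}]=0\quad\mbox{for all }P\in I.
\label{control}
\end{equation}
Fix a right inverse $Q^{-1}$ on $V$. Every $\varphi\in\mathcal T$ can be written
as $f\cdot h+Q^{-1}\varpi$, where $\varpi=Q\varphi$ and $f$ is now a vector of
full series in $t$. Equation (\ref{lin}) gives
\[
\varpi=\sum_{i\ge0}(S\mathcal K)^iS\{f\cdot h,\omega\},\qquad
\mathcal K\varpi=\{\psi,\varpi\}+\{Q^{-1}\varpi,\omega\}.
\]
In particular $\varphi$ and $f$ have the same order. Let $\mathcal O$ be the ring
of formal operators $\sum_{i,j\ge0}c_{ij}S^jt^i$, in which
$tS=St+S^2$.\footnote{This is the algebra underlying the $(a,b)$-modules of
\citet{barlet}. We use only the elementary division argument given in the text.}
Put $F=Sf$, and note that $St^nf=t^nF-nSt^{n-1}F$. For each $P\in I_0$ and each
monomial of $V$, the coefficient of that monomial in $P'[\varpi]=0$ is an equation
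\[
\sum_l\big(\chi_l(t)+SH_l\big)F_l=0,\qquad H_l\in\mathcal O,
\]
whose coefficients do not depend on $\varphi$. Here $\chi_l\in\C[[t]]$ is the
coefficient of the same monomial in $P'[\{h_l,\omega\}]$. If the rows $(\chi_l)$
do not span $\C((t))^\nu$, they have a common null vector, which we can normalize
to obtain (\ref{control}).

Suppose that they do span. Taking combinations over $\C[[t]]$, we find an integer
$e$ and relations $t^eF_l\in\sum_{l'}S\mathcal OF_{l'}$ valid on all of
$\mathcal T$. Each use of these relations gains a factor $S$. By iteration, every
$t^iF_l$ is a combination of the $\nu e$ quantities $t^{i'}F_{l'}$ with $i'<e$,
with coefficients in $\C[[S]]$ independent of $\varphi$. Since $\C[[S]]$ is a
commutative domain, the $\nu e+1$ coefficient vectors of
$F_l,tF_l,\dots,t^{\nu e}F_l$ are linearly dependent. Hence a fixed nonzero
operator $\sum c_{ij}S^jt^i$ annihilates $F_l$ for every $\varphi\in\mathcal T$.

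Let $d$ be the least value of $i+j$ occurring in this operator, and let $\alpha$
be the order of a nonzero $F_l$. The highest power of $\ln t$ at order $\alpha+d$
gives
\[
\sum_{i+j=d}\frac{c_{ij}}{(\alpha+i+1)\cdots(\alpha+d)}=0 .
\]
The left-hand side is a nonzero rational function of $\alpha$, since its terms
have different degrees. So only finitely many orders occur in $\mathcal T$,
contradicting Step 2.

\medskip\noindent\emph{Step 4: $I=0$.} Let $\mathfrak g$ be the set of
$H\in\mathcal E$ such that $P'[\{H,\omega\}]=0$ for all $P\in I$. This condition
says that the $\mathcal E$-linear derivation
$\omega_\gamma\mapsto\partial^\gamma\{H,\omega\}$ preserves $I$. By the Jacobi
identity, $\mathfrak g$ is a Lie algebra for the Poisson bracket. It contains
$c\cdot h$. It is also stable under complex conjugation of all coefficients and
exponents, since this operation fixes $\omega$.

The values at $t=0$ form a Lie algebra $\mathfrak g_0$ of exponential sums. Order
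the exponents $(m,j)$ lexicographically by real and imaginary parts, starting
with ${\rm Re}\,m$. Then $\mathfrak g_0$ has elements with highest exponents
$\kappa$ and $\bar\kappa$, where $\kappa$ is $(1,\sigma)$ or $(-1,-\bar\sigma)$.
Since $[\kappa,\bar\kappa]\ne0$, iterated brackets give elements with highest
exponent $n\kappa+n'\bar\kappa$ for all integers $n,n'\ge1$.

Let $P\in I_0$, and suppose that the differential operator
$H\mapsto P'[\{H,\omega\}]$ is nonzero. Its first nonzero Taylor coefficient in
$t$ is a finite sum $\sum X^mY^j\ell_{mj}(\partial_\xi,\partial_\eta)$ which
annihilates $\mathfrak g_0$. For the highest $(m,j)$ with $\ell_{mj}\ne0$, the
polynomial $\ell_{mj}$ must then vanish at all the points $n\kappa+n'\bar\kappa$.
This is impossible, so the operator is zero. As $H\mapsto\{H,\omega\}$ is a
nonzero operator and principal symbols multiply, $P'=0$. In other words, all the
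$\partial P/\partial\omega_\gamma$ belong to $I_0$. A nonzero element of $I_0$ of
least degree would thus have degree zero, which is absurd.
Proposition~\ref{p:trans} is proved.

\section{A bound on holomorphic solutions}
\label{s:bound}

In this section $\psi$ is any local holomorphic solution of the differential
equation in (\ref{norm}). We put $U=\max(1,|\psi_\xi|,|\psi_\eta|)$, and denote by
$\Delta_\rho(c)$ the closed polydisk of radius $\rho$ and center $c$ in the
variables $(t,\xi,\eta)$.

\begin{prop}
\label{p:bound}
There is a nonzero homogeneous polynomial $P$ in $\omega$ and its space
derivatives with the following property. If $\psi$ is holomorphic near
$\Delta_\rho(c)$, with $\rho\le1$, and if $|P[\omega](c)|\ge\ue^{-b}$ with $b\ge1$,
then $\ln U\le C_\rho\,b$ on $\Delta_{\rho/2}(c)$. The constant $C_\rho$ does not
depend on the solution.
\end{prop}

The idea is that a flow of large amplitude which stays holomorphic for a time of
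order one must be nearly steady, and that this places its space derivatives close
to a variety of small dimension. We construct $P$ by counting coefficients, as
is done for auxiliary polynomials in transcendence theory. We then combine it
with the lemma on the logarithmic derivative, following the classical proof of
Schottky's theorem \citep{hayman} and the method of jet differentials
\citep{gg80}.

Let $K$ be a large integer, and let $n=(K+1)(K+2)/2$ be the number of space
derivatives of $\omega$ of order at most $K$. Let $\Gamma$ be the maximum of $1$
and of the ratios $|\partial^\gamma v|/U$, where $v$ is $\psi_\xi$ or $\psi_\eta$
and $\partial^\gamma$ is a space-time derivative of order at most $K+1$. We first
find $P$ such that, pointwise,
\begin{equation}
U\,|P[\omega]|\le C\,\Gamma^{C}.
\label{aux}
\end{equation}

Consider a point where $U=|\psi_\xi|>1$. The equation can be written as
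$\omega_\eta=(\psi_\eta\omega_\xi-\omega_t)/\psi_\xi$, and solved for
$\partial_\eta^3\psi$. By repeated differentiation, the $n$ derivatives of
$\omega$ become polynomials in $\psi_\xi^{\pm1}$ and in the quantities
\begin{equation}
\partial_t^a\partial_\xi^i\partial_\eta^j\psi,\qquad
j\le2,\quad i+j\ge1,\quad a+i+j\le K+2 .
\label{param}
\end{equation}
Each $\eta$-derivative, followed by elimination, raises the degree in the factors
other than $\psi_\xi^{\pm1}$ by at most $K$. This degree is thus at most
$K_1=K^2+1$.

The equation is invariant under $\psi\to\psi(t/v_0)/v_0$, with time measured from
the point considered. We take for $v_0$ the value of $\psi_\xi$ at that point. The
vector of the $n$ derivatives of $\omega$ is then $v_0\Phi$, where $\Phi$ is a
fixed polynomial map of degree at most $K_1$ in the rescaled quantities
(\ref{param}). These have modulus at most $\Gamma U^{-a}$. Let $\Phi_0$ be
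obtained from $\Phi$ by setting to zero those with $a\ge4$. It depends on at most
$12(K+3)$ variables, and
\[
|\Phi|+|\Phi_0|\le C\Gamma^{K_1},\qquad |\Phi-\Phi_0|\le C\Gamma^{K_1}U^{-4}.
\]
There is a similar map for the case $U=|\psi_\eta|>1$, with $\xi$ and $\eta$
exchanged.

We seek $P$ homogeneous of degree $d=4n-1$ in $n$ variables, such that all its
partial derivatives of order less than $n$ vanish on the images of both maps
$\Phi_0$. The number of unknown coefficients is $\binom{5n-2}{n-1}\ge5^{n-1}$. The
number of homogeneous linear conditions is at most
\[
2\cdot4^n\,(K_1d+1)^{12(K+3)}=4^n\,\ue^{O(K\ln K)} .
\]
Since $n\sim K^2/2$, a nonzero $P$ exists when $K$ is large. We fix such $K$ and
$P$. Taylor expansion at $\Phi_0$ gives
\[
|P[\omega]|=U^d|P(\Phi)|\le C\,\Gamma^{K_1d}\,U^{d-4n}=C\,\Gamma^{K_1d}/U .
\]
When $U=1$, (\ref{aux}) is obvious. So it holds everywhere.

We now average (\ref{aux}). The lemma on the logarithmic derivative
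\citep[Lemma 2.3]{hayman} implies that, for $g$ holomorphic in $|z|\le r_2$ with
$g(0)\ne0$, and $\rho/2\le r_1<r_2\le1$, the mean of $\ln^+|g'/g|$ on $|z|=r_1$ is
at most
\begin{equation}
C_\rho\Big(1+\ln^+\ln^+\max|g|+\ln^+\ln^+\frac1{|g(0)|}+\ln\frac1{r_2-r_1}\Big).
\label{lld}
\end{equation}
We apply it in one variable and average over the other two. If $|g(c)|\ge1$, the
mean of $\ln|g|$ over a torus centered at $c$ is nonnegative. The mean of
$\ln^+(1/|g|)$ is then at most $\ln^+\max|g|$. By concavity of the logarithm, the
third term in (\ref{lld}) is absorbed, after averaging, by the first two.

For each $g=\partial^\gamma v$ with $|\gamma|\le K$, choose $c_g\in\{0,2\}$ such
that $|g(c)+c_g|\ge1$. For any first derivative $\partial$ we have
\[
1+|\partial g|\le2\,(1+|g|)\left(1+\left|\frac{\partial g}{g+c_g}\right|\right).
\]
Hence $\ln\Gamma$ is bounded by a constant plus a finite sum of terms
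$\ln^+|\partial g/(g+c_g)|$.

Let $M(\rho_1)$ be the maximum of $1+\ln U$ on $\Delta_{\rho_1}(c)$. Take
$\rho/2\le\rho_1<\rho_2\le\rho$ and put $\epsilon=\rho_2-\rho_1$. By Cauchy's
estimates, $\ln|g+c_g|\le C(M(\rho_2)+\ln(1/\epsilon))$ on the polydisk of radius
$\rho_1+2\epsilon/3$. On the torus of radius $\rho_1+\epsilon/3$, the mean of
$\ln\Gamma$ is therefore at most $C(1+\ln M(\rho_2)+\ln(1/\epsilon))$. The mean of
$\ln|P[\omega]|$ on this torus is at least $-b$. So (\ref{aux}) bounds the mean of
the nonnegative plurisubharmonic function $\ln U$, and the Poisson formula gives
\[
M(\rho_1)\le C\epsilon^{-3}\big(b+\ln M(\rho_2)+\ln(1/\epsilon)\big)
\le2^{-7}M(\rho_2)+Cb\,\epsilon^{-6}.
\]
We iterate this along the radii $\rho(1-2^{-i})$, $i\ge1$. Since $M(\rho)$ is
finite and $\sum2^{-7i}2^{6i}$ converges, we obtain $M(\rho/2)\le C_\rho b$. This
proves Proposition~\ref{p:bound}.

\section{The singular boundary}
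\label{s:singular}

We return to the solution (\ref{series}), and show that
Proposition~\ref{p:lower} is sharp.

\begin{prop}
\label{p:upper}
Fix $0\le\alpha<1$ and $\varepsilon>0$. Let $s=s(r)$ satisfy $s_1=\alpha L+o(L)$ and
$r\ue^{s_2}=(1+\varepsilon)(1-\alpha)L$. Then $s\notin\D_r$ for all small $r$.
\end{prop}

Suppose that $s\in\D_r$ along a sequence $r\to0$. By Proposition~\ref{p:lower},
$\D_r$ also contains the square of half-side $1$ centered at
$(s_1,\,s_2-2-\ln(1+\varepsilon))$. By convexity, it contains a square of fixed
size centered at $(s_1,s_2-\varepsilon_1)$, for any small fixed $\varepsilon_1>0$.
We choose $\varepsilon_1$ such that
$(1+\varepsilon)\ue^{-2\varepsilon_1}\equiv1+\varepsilon_2>1$.

The function $\tilde\psi(\tau,\xi,\eta)=r\psi(r\tau,\xi,\eta)$ solves the same
equation. For some $\rho>0$ independent of $r$, it is holomorphic in the
$2\rho$-neighborhood of the torus
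\[
\mathbb T:\qquad |\tau|=\ue^{-\varepsilon_1},\quad {\rm Re}\,\xi=s_1,\quad
{\rm Re}\,\eta=s_2-\varepsilon_1 .
\]
Let $P$ be the polynomial of Proposition~\ref{p:bound}. By
Proposition~\ref{p:trans}, $P[\omega]$ has a nonzero Taylor--Fourier coefficient.
Since $|s|=O(L)$, Cauchy's inequality gives a point $c_0\in\mathbb T$ at which
$|P[\tilde\omega]|\ge r^C$.

We now propagate this information over $\mathbb T$. If $|P[\tilde\omega](c)|\ge r^C$
at a point $c$ within $\rho/10$ of $\mathbb T$, Proposition~\ref{p:bound} gives
$U\le r^{-C'}$ on $\Delta_{\rho/2}(c)$. By Cauchy's estimates,
$\ln|P[\tilde\omega]|\le C''L$ on $\Delta_{\rho/3}(c)$. The mean of this function
over $\Delta_{\rho/3}(c)$ is at least $-CL$. Hence every polydisk of radius
$\rho/10$ contained in $\Delta_{\rho/3}(c)$ has a point where
$|P[\tilde\omega]|\ge r^{C'''}$. Any point of $\mathbb T$ can be reached from $c_0$
by a bounded number of steps of length $\rho/10$ along $\mathbb T$. By induction
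on the steps,
\begin{equation}
|t\psi_\xi|\le r^{-C_*}\quad\mbox{on }\mathbb T,
\label{poly}
\end{equation}
with $C_*$ independent of $r$.

On $\mathbb T$ we have $|tX|=r^{1-\alpha+o(1)}$ and
$|w|=(1+\varepsilon_2)(1-\alpha)L$. Extracting the coefficient of $t^mX^m$ at fixed
$w$ in (\ref{edge}), we deduce from (\ref{poly}) that
$|tX|^m|f_m(w)|\le r^{-C_*}$ for all $m\ge1$. Take $w$ positive, and fix an index
$m>C_*/(\varepsilon_2(1-\alpha))$ given by Proposition~\ref{p:rows}. The left-hand
side is then $r^{-m\varepsilon_2(1-\alpha)+o(1)}$, which is a contradiction. This
proves Proposition~\ref{p:upper}.

Propositions~\ref{p:lower} and \ref{p:upper} determine the boundary of $\D_r$. For
$0\le\alpha<1$, its upper part crosses the line $s_1=\alpha L$ at
$s_2=\ln((1-\alpha)L/r)+o(1)$. For the MBF flow, the reflections in the two axes
give the other quadrants, and the boundary is
\begin{equation}
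|y_1|+r\,\ue^{2|y_2|}=(1+o(1))\ln(1/r)
\label{shape}
\end{equation}
along every line $y_1=\alpha\ln(1/r)$ with $|\alpha|<1$.

We turn to the width $\delta(t)$. In terms of the Fourier coefficients,
\[
u(t)\equiv-\delta(t)=\limsup_{|\kk|\to\infty}\frac{\ln|\hat\psi_\kk(t)|}{|\kk|}.
\]
In a fixed small disk, the functions on the right are subharmonic and uniformly
bounded above. We use two standard facts about such sequences \citep{ransford}.
The first is Hartogs' lemma: an upper bound for the limsup holds uniformly on
compact sets for large indices, up to any positive error. The second is the
Brelot--Cartan theorem: the upper semicontinuous regularization $u^*$ is
subharmonic or identically $-\infty$, and equals $u$ outside a polar set. A polar
set meets the real axis in a set of measure zero.

If $u\le-R(r)-2\varepsilon$ in $|t|<r$, Hartogs' lemma shows that the point $s$
corresponding to $\y=-(R(r)+\varepsilon)\,\q/|\q|$ lies in $\D_r$. At this point
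$s_1=\mu L+o(L)$ and $r\ue^{s_2}=\ue^{\varepsilon|\q|}(1-\mu)L$.
Proposition~\ref{p:upper} excludes this for small $r$. Together with
(\ref{lower}), this proves part (ii) of the theorem.

To pass to real times, put $v=|\q|u^*-\ln|t|+\ln(1-\mu)$. Part (ii) and the
maximum principle give
\begin{equation}
\max_{|t|=r}v=-\ln L+o(1).
\label{vmax}
\end{equation}
So $v$ extends subharmonically across the origin. Its Riesz measure $\varrho$ has
no atom there, since an atom would force $v\le c\ln|t|+O(1)$ with $c>0$. In a small
disk, $v$ is the sum of a harmonic function and of $\int\ln|t-t'|\,d\varrho(t')$.
Its mean $\bar v(r)$ on $|t|=r$ is the sum of a constant and of
$\int\ln\max(r,|t'|)\,d\varrho(t')$. Uniformly for $r/2\le|t|\le r$, we therefore
have
\begin{equation}
\begin{split}
v(t)&=\bar v(r)+v_r(t)+o(1),\\
v_r(t)&=\int_{r/4\le|t'|\le4r}\ln\frac{|t-t'|}{5r}\,d\varrho(t')\le0 .
\end{split}
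\label{riesz}
\end{equation}
Indeed, the error from $|t'|\le4r$ is bounded by a constant times the mass of that
disk, and the error from $|t'|>4r$ tends to zero by dominated convergence.
Comparing (\ref{vmax}) and (\ref{riesz}), and using $\bar v\le\max v$, we find
$\bar v(r)=-\ln L+o(1)$.

The function $\bar v$ is convex in $\ln r$, with slope $n(r)=\varrho(|t|\le r)$. For
fixed $c>0$ we have $\bar v(r)-\bar v(r^c)=\ln c+o(1)$, and convexity bounds this
difference by $(c-1)L\,n(r)$. Letting $c\to1$ from both sides gives $L\,n(r)\to1$.
The mass $\varrho_r$ of the annulus in (\ref{riesz}) can therefore be written as
$\varepsilon_r^2/L$, with $\varepsilon_r\to0$. If it vanishes, then $v_r=0$.
Otherwise, Jensen's inequality gives
\[
\int_{r/2}^r\exp\Big(-\frac{v_r(t)}{2\varrho_r}\Big)dt
\le\sup_{t'}\int_{r/2}^r\Big(\frac{5r}{|t-t'|}\Big)^{1/2}dt\le Cr .
\]
The set of $t\in[r/2,r]$ where $v_r(t)<-\varepsilon_r$ thus has measure at most
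$Cr^{1+1/(2\varepsilon_r)}$. Let $E$ be the union of these sets over $r=2^{-i}$ and
of the null set where $u\ne u^*$. Then ${\rm meas}\,(E\cap(0,r))=O(r^N)$ for every
$N$. Outside $E$ we have $v(t)=-\ln\ln(1/t)+o(1)$, that is,
$\delta(t)=R(t)+o(1)$. This completes the proof of the theorem.

\section{Concluding remarks}
\label{s:conclusion}

We have determined the width of the analyticity strip of every unsteady real
two-mode flow, up to an error which vanishes as $t\to0$. The leading term is the
one conjectured by \citet{frisch84} and measured in MBF. Its coefficient is the
inverse of the larger wavenumber, and the amplitude of the other mode does not
enter at this accuracy.

The second term would be hard to detect numerically. It multiplies the slope of
(\ref{lawsoc}), as a function of $\ln(1/t)$, by the slowly varying factor
$1+1/\ln(1/t)$. Its origin can be read from (\ref{shape}). The point of the
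boundary closest to the real domain does not stay fixed in the similarity
variables. It drifts towards an edge, where $t\ue^{2y_2}$ is of order $\ln(1/t)$
rather than of order one.

Several questions remain. We do not know whether the set $E$ is really needed. The
singularities obtained here are those of the real flow, and we have not shown that
the one-sided similarity solution is itself singular. That solution does satisfy
an algebraic equation in the space variables, and Step 2 of Section~\ref{s:trans}
relies on the presence of both signs of each wavevector. Nor have we proved the
three other numerical findings of MBF: the alternating signs of the Fourier
coefficients, the smoothness of the singular manifold, and the divergence of the
vorticity on it.

\end{document}
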